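\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem*{define}{Definition}
\newtheorem*{assumeC}{Assumption C}
\newtheorem*{assumeL}{Assumption L}
\newtheorem{theorem}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{result}{Result}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\M}{\mathcal{M}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\Large Evolutionary Stability Selects Hierarchy in\\ Anti-Coordination Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks which norms survive when individuals choose observable labels and use them to assign roles in a Hawk-Dove game. Every assignment of roles is self-enforcing, and earlier work finds hierarchical, anti-hierarchical and egalitarian norms to be stable. We show that once labels affect the value of leading, neutral stability selects a linear order: the player with more to gain leads. For arbitrary norms and label spaces, violations of this order are bounded in terms of the frequency of conflict and the share of near-equals. With $n$ evenly spaced labels in comparable use, their share is $O(n^{-1/3})$, and this rate is attained. When labels are consumption levels generated by fair gambles, and consumption and the prize are complements, the richer player leads in every stable state that avoids conflict. Concern for rank is then a necessary outcome of evolution.
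\end{abstract}

\section{Introduction}

Many human and animal societies settle conflicting claims by rank, and the ranking is often close to linear. People also appear to care about their position in it.\footnote{See \citet{landau} and \citet{chase} on the linearity of dominance hierarchies, and \citet{robson92} and \citet{rayrobson} on the consequences of a concern for rank. \citet{cole} and \citet{samuelson} offer explanations for that concern.} The theory of asymmetric contests explains why \emph{some} convention should emerge, since any visible difference can tell two players who is to yield \citep{msparker}. It says much less about which one. The larger, the richer or the smaller contestant could prevail, and the relation need not be transitive.

Letting the cues evolve has not removed this multiplicity. \citet{herold} allow players to choose among finitely many free labels and find both hierarchical and egalitarian structures to be stable in anti-coordination games. \citet{staab} lets players create labels by gambling over their consumption. He shows that preferences over consumption rank can be neutrally stable. In his analysis, however, so can a norm under which the poorer player leads, and so can more egalitarian norms. Other models take a linear ranking as given \citep{huangwu}. It thus remains open why a stable norm should be a ranking at all, and what it should rank.

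This paper gives an answer. Call the gain from leading rather than following a player's \emph{stake}. Suppose that group $x$ leads against group $y$, and that some individuals move from $y$ to $x$. Members of both groups now lead less often, and each group loses in proportion to its stake. The move corrects itself if $x$ has the higher stake, and reinforces itself if $y$ does. Selection on labels therefore undermines a norm wherever it lets the lower stake lead. We call such an encounter an \emph{upset}.

Three things stand between this observation and a theorem. Players with identical labels miscoordinate, and this congestion can stabilise upsets. A norm is an arbitrary measurable relation, so its upsets need not occur between whole groups. Finally, a fair gamble cannot simply move mass from one consumption level to another, so the test just described is not available.

Theorem~\ref{thm:main} deals with all three. It shows that in every neutrally stable state, and for every $\eta>0$,
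\[
\Pr(\text{upset})\;\le\; C\Bigl(q(\eta)+\frac{\alpha}{\eta^2}\Bigr).
\]
Here $q(\eta)$ is the largest share of the population whose stakes lie within $\eta$ of each other, and $\alpha$ is the largest share holding a single label. A stable society must therefore contain a large class of near-equals, suffer frequent conflict, or be close to a linear hierarchy. The bound holds for costly labels of any kind. It also holds for fair gambles, provided that consumption is not too concentrated. Proposition~\ref{prop:sharp} shows that the resulting rate cannot be improved for costly labels.

Theorem~\ref{thm:status} applies the bound to the model of \citet{staab}. If consumption and the social good are complements, the richer player leads in every stable state that avoids conflict. If they are substitutes, the poorer player does. Under a mild condition on responses to unused labels, this state is unique, and it is evolutionarily stable. We use the stability notion of \citet{ms82} for strategies, as \citet{herold} do, rather than Staab's notion for preferences. Section~\ref{sec:discuss} explains why.

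The closest selection results we know are those of \citet{parkerrub} and \citet{hammerparker}. They exclude `paradoxical' conventions between two given roles in a war of attrition, using mistakes in the perception of roles. Here there are no mistakes and the roles are endogenous. The secret handshake of \citet{robson90}, familiar from cheap talk games \citep{banerjee,hurkens}, also favours efficient conventions, but it needs mutants who recognise each other. The mutants behind our bound hold only labels already in use and obey the norm. Their only novelty is the frequency with which they hold each label.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:results} states the results, which Section~\ref{sec:discuss} discusses. Proofs are in Appendix~\ref{app:proofs}. Appendix~\ref{app:add} shows that the exception for near-equals is needed.

\section{The Model}\label{sec:model}

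A unit mass of individuals is matched at random in pairs. Each carries a \emph{label} $x$ from a standard Borel space $X$. All functions below are Borel measurable.

\para{Timing.} Individuals first draw their labels (meta game). They then observe their opponent's label and play a Hawk-Dove game (stage game).

\para{Stage game.} A player with label $x$ who faces label $y$ chooses a row in the following table of fitness payoffs:
\[
\begin{array}{c|cc}
 & h & d\\ \hline
h & z_h(x,y) & a(x)\\
d & b(x) & z_d(x,y)
\end{array}
\qquad\text{with } z_h(x,y)<b(x)\text{ and } z_d(x,y)<a(x).
\]
She \emph{leads} if she plays $h$ against $d$, and \emph{follows} if she plays $d$ against $h$. Equal actions are called \emph{miscoordination}. Her stake is
\[
\Delta(x)\coloneqq a(x)-b(x).
\]

\para{Meta game.} A strategy $\theta=(G,\phi)$ consists of a feasible distribution $G$ of labels and the probability $\phi(y|x)$ of playing $h$ when holding $x$ and facing $y$. We write $U(\theta,\theta')$ for the expected fitness of $\theta$ against $\theta'$. We consider two environments. In the first, labels are traits such as size or a badge, whose costs are included in the payoffs.

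\begin{assumeC}[Costly labels]
Every distribution on $X$ is feasible, and all payoffs are bounded in absolute value by a constant $\bar u$.
\end{assumeC}

The second is that of \citet{staab}. Labels are consumption levels reached by fair gambles from an endowment $c_0>0$. Fitness $f(c,s)$ depends on consumption and on a social good. The leader receives $\overline s$ of this good and the follower $\underline s$, where $\overline s>\underline s>0$.

\begin{assumeL}[Lotteries]
$X=(0,\infty)$, and the feasible distributions are those with compact support and mean $c_0$. Payoffs are $a(x)=f(x,\overline s)$, $b(x)=f(x,\underline s)$ and $z_h=z_d=z(x)\coloneqq f(x,0)$. The function $f$ is strictly increasing in both arguments, and differentiable and strictly concave in $c$. It satisfies $f\to-\infty$ as $c\to0$ and $\partial f/\partial c\to0$ as $c\to\infty$. Either $\Delta'>0$ everywhere (\textbf{complements}), or $\Delta'<0$ everywhere and $b$ is unbounded above (\textbf{substitutes}).\footnote{Unboundedness of $b$ is used only for the existence of the distribution $G^*$ below.}
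\end{assumeL}

\para{Evolutionary stability.} We use the standard definition.

\begin{define}
A strategy $\theta$ is \textbf{neutrally stable} if for every $\theta'$ there is $\bar\epsilon>0$ such that, for all $\epsilon\in(0,\bar\epsilon)$,
\[
(1-\epsilon)U(\theta,\theta)+\epsilon U(\theta,\theta')\;\ge\;(1-\epsilon)U(\theta',\theta)+\epsilon U(\theta',\theta').
\]
It is \textbf{evolutionarily stable} if the inequality can be made strict whenever $G'\ne G$, or $\phi'\neq\phi$ on a set of positive $G\otimes G$-measure.
\end{define}

\para{Measuring hierarchy.} For a strategy $(G,\phi)$, put
\[
S(x,y)\coloneqq\phi(y|x)-\phi(x|y),\qquad K(x,y)\coloneqq\bigl(\Delta(x)-\Delta(y)\bigr)S(x,y).
\]
Thus $S(x,y)=1$ when $x$ leads $y$, and $K(x,y)<0$ marks an upset. Define
\[
\Upsilon\coloneqq(G\otimes G)\{K<0\},\qquad
q(\eta)\coloneqq\sup_{t}G\{t\le\Delta\le t+\eta\},\qquad
\alpha\coloneqq\sup_x G\{x\}.
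\]
Two players hold the same label with a probability between $\alpha^2$ and $\alpha$. So $\alpha$ is small exactly when these ties, which are the source of conflict, are rare.

\section{Results}\label{sec:results}

We first record what stability requires in the stage game. We then turn to the choice of labels, which is what selects among norms. Finally, we determine the stable state of the lottery model.

\subsection{Stability \& the stage game}

The first lemma is a version of the theorem of \citet{selten} on asymmetric contests. It corresponds to Lemma~1 of \citet{staab}.

\begin{lemm}\label{lem:stage}
If $(G,\phi)$ is neutrally stable, then $S(x,y)\in\{-1,1\}$ for $G\otimes G$-almost all pairs with $x\ne y$. Miscoordination has probability zero if and only if $G$ is atomless.
\end{lemm}

A stable norm is therefore a tournament on the labels. The stage game imposes nothing further, because either assignment of roles is a strict equilibrium for any two distinct labels.

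\subsection{Stability \& the meta game}

Let $u(x,y)$ be the payoff of a resident with label $x$ against a resident with label $y$. Let $g(x)\coloneqq\frac12(a(x)+b(x))-u(x,x)$ be the cost of a tie. By Lemma~\ref{lem:stage}, almost everywhere,
\begin{equation}\label{eq:u}
u(x,y)=\tfrac12\bigl(a(x)+b(x)\bigr)+\tfrac12\Delta(x)S(x,y)-g(x)\mathbf 1_{x=y}.
\end{equation}
Write $F(x)\coloneqq\int u(x,y)\,dG(y)$ for the fitness of label $x$. Let $\M$ be the space of signed measures with total mass zero and a bounded density with respect to $G$. Call $\xi\in\M$ \emph{admissible} if $G+\lambda\xi$ is feasible for all small $|\lambda|$. Under C this always holds, and under L it means $\int x\,d\xi=0$. On $\M$, define
\[
B(\xi,\xi')\coloneqq-\iint K\,d\xi\,d\xi'+4\sum_x g(x)\,\xi\{x\}\,\xi'\{x\}.
\]

\begin{lemm}\label{lem:meta}
Let $(G,\phi)$ be neutrally stable.
\begin{itemize}
\item[(i)] $F$ agrees $G$-almost everywhere with a constant under C, and with an affine function $\ell$ under L.
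\item[(ii)] $B(\xi,\xi)\ge0$ for every admissible $\xi$.
\end{itemize}
\end{lemm}

Part (ii) is the usual second-order condition \citep{haigh}. If there were no tie term and every $\xi$ were admissible, it would say that $K$ is conditionally negative definite. Such a kernel is a squared Hilbert distance \citep{schoenberg}, and so has no negative values. Our main result shows that this conclusion survives, approximately, both ties and the fairness constraint.

\begin{theorem}\label{thm:main}
Every neutrally stable strategy satisfies
\begin{equation}\label{eq:main}
\Upsilon\le C\Bigl(q(\eta)+\frac{\alpha}{\eta^2}\Bigr)\qquad\text{for all }\eta>0,
\end{equation}
in the following sense.
\begin{itemize}
\item[(i)] Under C, the constant $C$ depends only on $\bar u$.
\item[(ii)] Under L, fix a compact interval $J\subset(0,\infty)$. There is $q_0=q_0(f,J)>0$ and, for each $r>0$, a constant $C=C(f,J,r)$ such that \eqref{eq:main} holds whenever $G$ is supported in $J$ and $q(r)\le q_0$.
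\end{itemize}
In both environments, if the distribution of stakes is atomless, then $\Upsilon=0$.
\end{theorem}

No continuity, monotonicity or transitivity of the norm is assumed. Under C, the labels may have any number of dimensions, yet the norm ranks them along one. Fighting ability may enter $z_h$, but it plays no part in the ranking.

The proof sorts labels into cells of stake-width $\eta$. Within a cell, $K$ is small. Positivity of $B$ then forces $S$ to be nearly constant between any two distant cells, and the test from the introduction fixes its sign. With fair gambles, that test works only for nearby cells. This leaves open that whole classes are ranked in reverse, and we exclude this using Lemma~\ref{lem:meta}(i) and the concavity of fitness.

For finitely many labels, the theorem gives the exact order of the departure from linearity.

\begin{propos}\label{prop:sharp}
Under C, let $X=\{1,\dots,n\}$ and $\Delta(i)=1+i/n$.
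\begin{itemize}
\item[(i)] Every neutrally stable strategy with $\alpha\le M/n$ has $\Upsilon\le CMn^{-1/3}$, where $C$ depends only on $\bar u$.
\item[(ii)] There is an absolute constant $c>0$ such that, for all large $n$, some such game with $\bar u=4$ has an evolutionarily stable strategy with uniform $G$ and $\Upsilon\ge cn^{-1/3}$.
\end{itemize}
\end{propos}

A stable norm can thus reverse of the order of $n^{5/3}$ pairs of labels, and no more. In the example, the reversed pairs are of the order of $n^{2/3}$ places apart.

\subsection{Status preferences}

Assume L. Let $\phi^*$ prescribe $h$ if $\Delta(x)>\Delta(y)$, $d$ if $\Delta(x)<\Delta(y)$, and the symmetric equilibrium at ties. For $c>0$, let $\ell_c$ be the tangent to $b$ at $c$, and put
\[
P_c(x)\coloneqq\min\Bigl\{1,\frac{\ell_c(x)-b(x)}{\Delta(x)}\Bigr\}.
\]
With complements, define a distribution function by $G_c=0$ below $c$ and $G_c=P_c$ above $c$. With substitutes, let $G_c=1-P_c$ below $c$ and $G_c=1$ above $c$. The proof of Theorem~\ref{thm:status} shows that exactly one $G_c$ has mean $c_0$. We call it $G^*$. With complements, it is the distribution of \citet{rayrobson} that underlies Staab's existence result.

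Call a strategy \emph{decisive} if $\phi(y|x)\in\{0,1\}$ whenever $x\ne y$. Lemma~\ref{lem:stage} gives this for labels in use, so the condition only excludes threats to randomise against unused labels.

\begin{theorem}\label{thm:status}
Assume L.
\begin{itemize}
\item[(i)] Every neutrally stable strategy without miscoordination agrees with $\phi^*$ almost everywhere. The richer player leads with complements, and the poorer with substitutes.
\item[(ii)] $\theta^*=(G^*,\phi^*)$ is evolutionarily stable. One $\bar\epsilon$ serves for all mutants whose lotteries lie in a given compact interval.
\item[(iii)] Let $\theta_n$ be decisive neutrally stable strategies, supported in a common compact interval, whose distributions converge weakly to an atomless $G$. Then their upset probabilities tend to zero and $G=G^*$.
\end{itemize}
In particular, up to behaviour on a null set, $\theta^*$ is the only decisive neutrally stable strategy without miscoordination.
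\end{theorem}

With complements, part (i) implies that the fitness of consumption $c$ in any stable society without conflict is
\[
G(c)\,f(c,\overline s)+\bigl(1-G(c)\bigr)f(c,\underline s).
\]
This is the rank-dependent utility that \citet{staab} constructs as one possibility. Here it is the only one. Part (iii) shows that the conclusion does not depend on an exact continuum of labels.

\section{Discussion}\label{sec:discuss}

\noindent\textbf{Strategies \& preferences.} Following \citet{alger}, \citet{staab} lets residents re-optimise after mutants enter. A resident who maximises fitness then best-responds to the same population as the mutant, and cannot do worse whichever norm prevails. That notion therefore does not rank norms, and our results do not contradict his. We hold the resident's behaviour fixed. The instability we find is of a strong kind: if $B(\xi,\xi)<0$, the mutant in the proof of Lemma~\ref{lem:meta} outperforms the resident at every population share.

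\para{Complementarity.} The selection comes entirely from differences in stakes. Free labels, as in \citet{herold}, have a constant stake. So does an additively separable $f$, such as the logarithmic example in Staab's figures. In these cases $K=0$ and our argument has no force. Any strict complementarity, however small, leaves only the wealth hierarchy among stable states without conflict. The theory also predicts when that hierarchy should be inverted, namely when the prize matters more to the poor.

\para{Labels \& communication.} Under C, a label may combine a costly trait with a free message. Theorem~\ref{thm:main} then says that messages can decide roles only among players with similar stakes, apart from a small share of encounters. It does not exclude egalitarian norms among near-equals. Appendix~\ref{app:add} constructs stable societies of this kind, in which consumption is almost equal and some conflict persists.

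Our results are static and assume that labels are observed exactly. We do not claim convergence to a hierarchy from arbitrary initial conditions. Whether a similar bound holds when labels are perceived with noise remains open.

\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:stage}}]
A mutant can keep $G$ and best-respond pair by pair. Hence residents play a Nash equilibrium of the stage game at almost every pair. Best replies to pure actions are strict, so this equilibrium is $(h,d)$, $(d,h)$ or completely mixed.

Let $Z$ be the set of pairs $x\ne y$ at which residents play a completely mixed equilibrium, and fix a Borel linear order on $X$. Let $\theta'$ agree with $\theta$, except that on $Z$ it plays $h$ if its own label is higher and $d$ otherwise. By indifference, $U(\theta',\theta)=U(\theta,\theta)$. Against $\theta'$ on $Z$, the mutant plays the strict best reply and the resident does not. So $U(\theta',\theta')>U(\theta,\theta')$ unless $Z$ is null. This proves the first claim.

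At an atom, a tie has positive probability and play is a symmetric, hence mixed, equilibrium. This gives the second claim.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:meta}}]
Let $\xi$ be admissible. At population share $\epsilon$, the mutant $(G+\lambda\xi,\phi)$ has the fitness advantage
\[
\lambda\int F\,d\xi+\epsilon\lambda^2\iint u\,d\xi\,d\xi .
\]
As $\lambda$ can have either sign, $\int F\,d\xi=0$. Take as density of $\xi$ the residual of $F$ after projection in $L^2(G)$ on the constants (under C) or the affine functions (under L). This gives (i). It also follows that $\iint u\,d\xi\,d\xi\le0$. By \eqref{eq:u} and the antisymmetry of $S$, this integral equals $-\frac14B(\xi,\xi)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Throughout, $C$ and $O(\cdot)$ involve constants that depend only on the quantities named in the theorem. Pointwise statements hold outside a null set.

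\para{Step 0: Cells.} Put $\delta\coloneqq q(\eta)+\alpha/\eta^2$. Stakes lie in a bounded interval, so $q(\eta)$ is bounded away from zero when $\eta$ is. We may therefore assume that $\delta\le1$ and that $\eta\le\eta_0$, for a small constant $\eta_0$ fixed in Step 4. (Under C, take $\eta_0=1$.)

The \emph{cells} are $I_i\coloneqq\{i\eta\le\Delta<(i+1)\eta\}$. Their indices range over $N\le C/\eta$ consecutive integers. Write $p_i\coloneqq G(I_i)$ and note that
\[
p_i\le\delta,\qquad \alpha\le\delta\eta^2 .
\]
Call a cell \emph{full} if $p_i\ge\delta\eta$. The other cells have total mass at most $N\delta\eta\le C\delta$. For a full cell, let $\mu_i\coloneqq G(\cdot\,|I_i)$. Its atoms have mass at most $\alpha/p_i\le\eta$. Put $D_i(x)\coloneqq\eta+|\Delta(x)-i\eta|$.

Under L, restrict labels to $J$. Reflecting them if necessary, assume that $\Lambda^{-1}\le\Delta'\le\Lambda$ on $J$, with $\Lambda\ge1$. This is harmless, as the proof uses the concavity of $a$ and $b$ but not their monotonicity. Set $q_0\coloneqq1/(200\Lambda^2)$.

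Let $R(x)\coloneqq\int S(x,y)\,dG(y)\in[-1,1]$ be the \emph{score} of $x$. Under L, let $\rho$ be the function $(2\ell-a-b)/\Delta$, truncated to $[-1,1]$. By \eqref{eq:u} and Lemma~\ref{lem:meta}(i),
\begin{equation}\label{eq:rho}
R=\rho+O(\alpha).
\end{equation}
Since $q(r)<1$, the function $\ell$ equals the bounded function $F$ at two points at least $r/(2\Lambda)$ apart. Its slope is thus bounded, and $\rho$ is $C$-Lipschitz. For $\lambda\in[-1,1)$, the set $\{\rho\le\lambda\}=\{2\ell\le(1+\lambda)a+(1-\lambda)b\}$ is an interval. Hence $\rho$ is quasi-convex.

\para{Step 1: Removing the fairness constraint.} For each full cell $i$, we construct a symmetric kernel $E_i$ such that the form
\[
B_i(\xi,\xi')\coloneqq B(\xi,\xi')-\iint E_i\,d\xi\,d\xi'
\]
is positive semidefinite on all of $\M$, and
\begin{itemize}
\item[(E1)] $|E_i(x,y)|\le|\Delta(x)-\Delta(y)|\,\bigl(\frac1{50}+CD_i(x)+CD_i(y)\bigr)$;
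\item[(E2)] $|E_i(x,y)-e_i(y)|\le\frac1{100}D_i(y)+CD_i(x)$ for some bounded function $e_i$;
\item[(E3)] on any product of two cells, $E_i$ is within $C\eta$ of a function of $x$ plus a function of $y$.
\end{itemize}
Under C, take $E_i=0$.

Under L, let $\bar x\in I_i$ be the mean of $\mu_i$, and let $Y\coloneqq\{y:|\Delta(y)-\Delta(\bar x)|>r/2\}$. Then $G(Y)\ge1-q_0$. Define
\[
d\omega^0(y)\coloneqq\frac{\mathbf 1_Y(y)\,dG(y)}{\Delta(y)-\Delta(\bar x)},\qquad
\lambda\coloneqq\int(y-\bar x)\,d\omega^0\ge\frac1{2\Lambda},\qquad
\omega\coloneqq\frac{\omega^0-\omega^0(J)\mu_i}{\lambda}.
\]
Then $\omega\in\M$ and $\int y\,d\omega=1$. The total variation of $\omega$ is $O(1)$ and its atoms are $O(\eta)$. In particular, $\beta\coloneqq B(\omega,\omega)=O(1)$.

We have $B(\xi,\omega)=\int W\,d\xi$, where $W(x)\coloneqq-\int K(x,y)\,d\omega(y)+4g(x)\omega\{x\}$. Since $|K(x,y)|\le D_i(x)$ for $y\in I_i$,
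\[
\lambda W(x)=\int_YS(x,y)\,\frac{\Delta(y)-\Delta(x)}{\Delta(y)-\Delta(\bar x)}\,dG(y)+O(D_i(x)).
\]
The fraction is within $2D_i(x)/r$ of $1$. So $\lambda W(x)$ is within $q_0+CD_i(x)$ of $R(x)$. By \eqref{eq:rho} and the Lipschitz bound, $R(x)=\rho(\bar x)+O(D_i(x))$. Therefore $w\coloneqq W-\rho(\bar x)/\lambda$ satisfies
\begin{equation}\label{eq:w}
|w(x)|\le\frac1{100\Lambda}+CD_i(x).
\end{equation}
Set
\[
E_i(x,y)\coloneqq-(x-y)\bigl(w(x)-w(y)\bigr)+\tfrac12\beta(x-y)^2.
\]
For $\xi\in\M$ with first moment $m$, we have $\iint E_i\,d\xi\,d\xi=2m\int w\,d\xi-\beta m^2$. Hence $B_i(\xi,\xi)=B(\xi-m\omega,\xi-m\omega)$. This is nonnegative because $\xi-m\omega$ is admissible.

Property (E1) follows from \eqref{eq:w}. For (E2), replace each factor $x-y$ by $\bar x-y$, at a cost of $O(D_i(x))$. The only term that still depends on $x$ is $(y-\bar x)w(x)$, and \eqref{eq:w} bounds it. For (E3), replace $x-y$ by a constant, at a cost of $O(\eta)$.

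In both environments, write $K_i\coloneqq K+E_i$. By (E1), $|K_i(x,y)|\le C|\Delta(x)-\Delta(y)|$.

\para{Step 2: Average play between two cells.} Let $i\ne j$ be full, and write $k\coloneqq|i-j|$ and $t\coloneqq k\eta$. On $I_i\times I_j$, put $\sigma\coloneqq\sgn(i-j)S$. Then $K=t\sigma+O(\eta)$, and the upsets are the pairs with $\sigma=-1$. Let $m_{ij}=m_{ji}$ be the mean of $\sigma$ under $\mu_i\otimes\mu_j$, and $v_{ij}\coloneqq1-m_{ij}^2$ its variance.

For $\psi\coloneqq\mu_i-\mu_j$, the within-cell terms and the tie term are $O(\eta)$. So
\begin{equation}\label{eq:psi}
0\le B_i(\psi,\psi)=2t\,m_{ij}+2\iint E_i\,d\mu_i\,d\mu_j+O(\eta)\le Ct .
\end{equation}
By (E1), $m_{ij}\ge-\frac1{50}-Ct-C/k$, and under C the first two terms are absent. Hence there are constants $k_0$ and $t_1>0$ such that
\begin{equation}\label{eq:near}
m_{ij}\ge-\tfrac12\qquad\text{if }k\ge k_0\text{ and }t\le t_1,
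\end{equation}
where $t_1=\infty$ under C.

\para{Step 3: Play between two cells is nearly constant.} Decompose
\[
\sigma(x,y)=m_{ij}+\sigma_1(x)+\sigma_2(y)+\sigma_{12}(x,y)
\]
orthogonally in $L^2(\mu_i\otimes\mu_j)$. Here $\sigma_1$ and $\sigma_2$ have mean zero, and $\sigma_{12}$ has mean zero in each variable. Then $v_{ij}=\|\sigma_1\|_2^2+\|\sigma_2\|_2^2+\|\sigma_{12}\|_2^2$. Because $\sigma=\pm1$, we also have
\begin{equation}\label{eq:l1}
\|\sigma_1\|_1,\ \|\sigma_2\|_1\;\le\;\|\sigma-m_{ij}\|_1=v_{ij}.
\end{equation}

We first bound $\sigma_{12}$. Let $H_i$ be the mean-zero subspace of $L^2(\mu_i)$. Identify $(\zeta,\zeta')\in H_i\oplus H_j$ with the measure $\zeta\mu_i+\zeta'\mu_j$. The form $B_i$ then extends to a positive semidefinite operator
\[
T=\begin{pmatrix}T_{ii}&T_{ij}\\T_{ij}^*&T_{jj}\end{pmatrix}.
\]
The block $T_{ii}$ is the compression to $H_i$ of an integral operator with kernel $O(\eta)$ plus multiplication by $4g(x)\mu_i\{x\}$. Its Hilbert--Schmidt norm therefore satisfies
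\[
\|T_{ii}\|\le C\eta+C\Bigl(\sum_x\mu_i\{x\}^2\Bigr)^{1/2}\le C\eta+C\sqrt{\alpha/p_i}\le C\eta\sqrt{\delta/p_i}.
\]
The same bound holds for $T_{jj}$ with $p_j$. By (E3), the kernel of $T_{ij}$ is $-t\sigma_{12}+O(\eta)$.

Let $V\coloneqq\operatorname{diag}(\lambda,-1/\lambda)$ with $\lambda>0$. Both $T$ and $VTV$ are positive semidefinite, so
\[
0\le\operatorname{tr}(T\,VTV)=\lambda^2\|T_{ii}\|^2+\lambda^{-2}\|T_{jj}\|^2-2\|T_{ij}\|^2 .
\]
Optimising over $\lambda$ gives $\|T_{ij}\|^2\le\|T_{ii}\|\,\|T_{jj}\|$. As $\delta\ge\sqrt{p_ip_j}$, it follows that
\begin{equation}\label{eq:s12}
\|\sigma_{12}\|_2^2\le\frac{C\delta}{k^2\sqrt{p_ip_j}} .
\end{equation}

Next we bound $\sigma_1$. Let $\xi\coloneqq\sigma_1\mu_i\in\M$. Then $\iint\sigma\,d\xi\,d\mu_j=\|\sigma_1\|_2^2$, and the function $e_i$ in (E2) drops out because $\xi$ has mass zero. Hence
\begin{align*}
B_i(\xi,\psi)&\ge t\|\sigma_1\|_2^2-\bigl(\tfrac t{100}+C\eta\bigr)\|\sigma_1\|_1,\\
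B_i(\xi,\xi)&\le C\eta\|\sigma_1\|_1^2+C\frac{\alpha}{p_i}\|\sigma_1\|_2^2 .
\end{align*}
The Cauchy--Schwarz inequality for $B_i$, together with \eqref{eq:psi}, gives
\[
\|\sigma_1\|_2^2\le\Bigl(\frac1{100}+\frac C{\sqrt k}\Bigr)\|\sigma_1\|_1+C\sqrt{\frac{\alpha}{t\,p_i}}\;\|\sigma_1\|_2 .
\]
The last term is at most $\frac12\|\sigma_1\|_2^2+C\alpha/(tp_i)$. Use \eqref{eq:l1} and enlarge $k_0$. For $k\ge k_0$, we obtain
\[
\|\sigma_1\|_2^2\le\tfrac14v_{ij}+\frac{C\delta\eta}{k\,p_i}.
\]
The same argument with $B_j$ bounds $\sigma_2$. Adding \eqref{eq:s12} and absorbing $\frac12v_{ij}$, we find for $k\ge k_0$ that
\begin{equation}\label{eq:var}
p_ip_jv_{ij}\le C\delta\,\Gamma_{ij},\qquad\text{where }\ \Gamma_{ij}\coloneqq\frac{\sqrt{p_ip_j}}{(1+k)^2}+\frac{\eta(p_i+p_j)}{1+k}.
\end{equation}
For $k<k_0$, including $i=j$, we have the trivial bound $p_ip_j\le C\delta\,\Gamma_{ij}$. Moreover $\sum_{i,j}\Gamma_{ij}\le C$, since $2\sqrt{p_ip_j}\le p_i+p_j$ and $\eta N\le C$.

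If $m_{ij}\ge-\frac12$, the share of pairs with $\sigma=-1$ is $v_{ij}/(2(1+m_{ij}))\le v_{ij}$. Likewise, if $m_{ij}\le\frac12$, the share with $\sigma=1$ is at most $v_{ij}$. Under C, \eqref{eq:near} and \eqref{eq:var} now give $\Upsilon\le C\delta$, which proves (i). From here on, assume L.

\para{Step 4: Classes.} For full cells, $p_i,p_j\ge\delta\eta$, so \eqref{eq:var} gives $v_{ij}\le C\eta/t^2$. For $\eta_0$ small enough, therefore,
\begin{equation}\label{eq:pure}
k\ge k_0\ \text{ and }\ |m_{ij}|\ge\tfrac34\qquad\text{whenever }t\ge t_1/2 .
\end{equation}

Let $t_2\le t_1/2$. Take full cells $i,i',j$ with $0<|i-i'|\eta\le t_2$ and $t=|i-j|\eta>t_1$. For $\xi\coloneqq\mu_i-\mu_{i'}$, \eqref{eq:psi} gives $B_i(\xi,\xi)\le Ct_2$, and (E2) gives
\[
\bigl|B_i(\xi,\psi)-t(m_{ij}-m_{i'j})\bigr|\le\tfrac t{50}+Ct_2 .
\]
By Cauchy--Schwarz, $|m_{ij}-m_{i'j}|\le\frac1{50}+C\sqrt{t_2/t_1}$. Fix $t_2$ so that this is less than $1$, and then fix $\eta_0\le t_2$ so that \eqref{eq:pure} holds. It follows that $m_{ij}$ and $m_{i'j}$ have the same sign.

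Order the full cells and cut the sequence wherever successive indices differ by more than $t_2/\eta$. This divides them into at most $C$ \emph{classes}. Take full cells $i<j$ with $t>t_1$. Move $i$ up or $j$ down to the next cell of its class, for as long as this is possible and $t>t_1$. No move changes the sign of $m_{ij}$.

If the process reaches $t\le t_1$, then $t>t_1/2$, and the sign is positive by \eqref{eq:near} and \eqref{eq:pure}. This always happens within a class. It also happens for two classes whose closest cells have $t\le t_1$. For any other two classes, the process ends at their closest cells, so all their pairs of cells have the same sign. Call two classes \emph{reversed} if this sign is negative.

On full cells, define $S^0(x,y)\coloneqq-\sgn(x-y)$ if the classes of $x$ and $y$ are reversed, and $S^0(x,y)\coloneqq\sgn(x-y)$ otherwise. By Step 3, for all full $i$ and $j$,
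\begin{equation}\label{eq:S0}
(G\otimes G)\bigl(\{S\ne S^0\}\cap(I_i\times I_j)\bigr)\le C\delta\,\Gamma_{ij}.
\end{equation}
It remains to show that encounters between reversed classes have probability $O(\delta)$.

\para{Step 5: Reversed classes are negligible.} Let $A$ be a class with $G(A)\ge\delta$. Let $Z$ be a final or initial segment of its cells with $\delta\le G(Z)\le2\delta$. Such segments exist because $p_i\le\delta$. We claim that
\begin{equation}\label{eq:slice}
\sum_{i\in Z}\ \sum_{j\notin Z,\ j\text{ full}}\Gamma_{ij}\le C\delta .
\end{equation}
Every such $j$ lies outside the index interval spanned by $Z$. Let $d_i$ be the distance from $i$ to the nearer end of that interval. Each value of $d_i$ occurs at most twice. By Cauchy--Schwarz, the first terms of the $\Gamma_{ij}$ sum to at most
\[
C\sqrt\delta\sum_{i\in Z}\frac{\sqrt{p_i}}{1+d_i}\le C\sqrt{\delta\,G(Z)}\le C\delta .
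\]
At most $2k$ of the pairs are at distance $k$, so the second terms sum to at most $4\eta\delta N\le C\delta$. This proves \eqref{eq:slice}.

Put $Y_A\coloneqq\sum_{A'\ne A}S^0(A,A')\,G(A')$, where $S^0(A,A')$ is the value of $S^0$ on $A\times A'$. By antisymmetry, encounters within $Z$ contribute nothing to $\int_ZR\,dG$. By \eqref{eq:S0}, \eqref{eq:slice} and the bound on cells that are not full, the average of $R$ over $Z$ is therefore $Y_A+G(A)+O(\delta)$ for a final segment. For an initial segment, it is $Y_A-G(A)+O(\delta)$. By \eqref{eq:rho}, the final and initial segments contain points $x_A^+$ and $x_A^-$, respectively, with
\begin{equation}\label{eq:ends}
\rho(x_A^+)\ge Y_A+G(A)-C_1\delta,\qquad\rho(x_A^-)\le Y_A-G(A)+C_1\delta ,
\end{equation}
for a constant $C_1$.

Let $A_1<\dots<A_n$ be the classes of mass greater than $(C_1+4)\delta$. The other classes have total mass $O(\delta)$. In each $A_l$, the two segments are disjoint, so $x_{A_l}^-<x_{A_l}^+$. By \eqref{eq:ends}, also $\rho(x_{A_l}^-)<\rho(x_{A_l}^+)$. Quasi-convexity then gives $\rho(x_{A_{l+1}}^-)\ge\rho(x_{A_l}^+)$, and so
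\begin{equation}\label{eq:mono}
Y_{A_{l+1}}-G(A_{l+1})\ge Y_{A_l}+G(A_l)-2C_1\delta .
\end{equation}

Write $l\sim l'$ if $A_l$ and $A_{l'}$ are reversed, and put
\[
b_l\coloneqq\sum_{l'>l,\ l'\sim l}G(A_{l'})-\sum_{l'<l,\ l'\sim l}G(A_{l'}).
\]
Then $Y_{A_l}=\sum_{l'<l}G(A_{l'})-\sum_{l'>l}G(A_{l'})+2b_l+O(\delta)$. So \eqref{eq:mono} says that $b_{l+1}\ge b_l-C\delta$. Since $b_n\le0$ and $n\le C$, every $b_l$ is at most $C\delta$. Hence
\[
\sum_{l<l',\ l\sim l'}(l'-l)\,G(A_l)G(A_{l'})=\sum_l(n-l)\,G(A_l)\,b_l\le C\delta .
\]
Together with \eqref{eq:S0}, this proves (ii).

Finally, suppose that stakes are atomless. Then $\alpha=0$ and $q(\eta)\to0$ as $\eta\to0$. Under L, choose $J$ to contain the support of $G$, and choose $r$ with $q(r)\le q_0$. Letting $\eta\to0$ in \eqref{eq:main} gives $\Upsilon=0$.
\end{proof}

The examples rely on the following criterion.

\begin{lemm}\label{lem:finite}
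Suppose that $z_h=z_d=z(x)$, and put $\gamma\coloneqq a+b-2z$. Let $\theta=(G,\phi)$ be a best reply to itself. Assume that $G$ has finite support, that $S=\pm1$ between distinct labels in the support, and that every best reply to $\theta$ uses only these labels. If
\[
\sum_{x,y}K(x,y)\xi_x\xi_y<\sum_x\gamma(x)\xi_x^2
\]
for every nonzero $\xi$ on the support with $\sum_x\xi_x=0$, then $\theta$ is evolutionarily stable.
\end{lemm}

\begin{proof}
At a tie, residents play $h$ with probability $(a-z)/\gamma$. This gives $g=\gamma/4+\Delta^2/(4\gamma)$.

A best reply $\theta'$ follows $\phi$ between distinct labels. It can only change $G$ to $G'=G+\xi$, with $\sum_xF(x)\xi_x=0$, and raise the probability of $h$ at a tie by some $e_x$. In a tie against $\theta'$, a resident's payoff changes by $-\Delta e_x$, and a mutant's by $-\Delta e_x-\gamma e_x^2$. Therefore
\begin{align*}
U(\theta',\theta')-U(\theta,\theta')
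&=-\tfrac14B(\xi,\xi)-\sum_x\bigl(\gamma\,(G'_xe_x)^2+\Delta\,\xi_xG'_xe_x\bigr)\\
&=\tfrac14\sum_{x,y}K\xi_x\xi_y-\tfrac14\sum_x\gamma\,\xi_x^2-\sum_x\gamma\Bigl(G'_xe_x+\frac{\Delta\,\xi_x}{2\gamma}\Bigr)^2 .
\end{align*}
This is negative unless $\xi=0$ and $e=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:sharp}}]
For (i), note that $q(\eta)\le M(\eta+1/n)$, and take $\eta=n^{-1/3}$ in Theorem~\ref{thm:main}.

For (ii), let $z_h=z_d=b-1$, so that $\gamma\ge3$. Fix any tournament on $X$, with the symmetric equilibrium at ties. Under the uniform distribution, $F(i)-b(i)$ lies in $[-1,2]$ and does not depend on $b$. Choose $b$ so that $F\equiv0$. The strategy is then a best reply to itself, and all payoffs are at most $4$ in absolute value. By Lemma~\ref{lem:finite}, it suffices to find a tournament with at least $cn^{5/3}$ upset pairs and with $\xi^\top K\xi\le2\|\xi\|_2^2$ for all $\xi$ that sum to zero.

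Let $m\coloneqq\lfloor c_1n^{2/3}\rfloor$ for a small constant $c_1$, and put
\[
\chi(k)\coloneqq\tfrac18\max\bigl\{0,\;m-\bigl||k|-2m\bigr|\bigr\}.
\]
Make each pair at distance $k$ an upset, independently, with probability $\chi(k)/(2k)$. This probability is at least $1/80$ for $3m/2\le k\le5m/2$. By Chebyshev's inequality, there are at least $nm/200$ upset pairs with probability tending to one.

We have $n\,\mathbb E K(i,j)=\kappa(i-j)$, where $\kappa(k)\coloneqq|k|-\chi(k)$. The second difference of $|k|$ is $2$ at the origin and zero elsewhere. The second differences of $\chi$ have absolute sum $1$. Let $\xi$ sum to zero, and let $\Xi_i$ be its partial sums. Summation by parts gives
\[
\sum_{i,j}\kappa(i-j)\xi_i\xi_j=-\sum_{i,j}(\nabla^2\kappa)(i-j)\,\Xi_i\Xi_j\le-(2-1)\sum_i\Xi_i^2\le0 .
\]

The entries of $K-\mathbb EK$ are bounded by $6m/n$ and vanish for $|i-j|\ge3m$. This matrix is thus block tridiagonal, with blocks of size at most $3m$. We use a standard bound \citep[Theorem~4.4.5 and Corollary~4.4.8]{vershynin}. Consider a matrix of size at most $3m$ whose entries are centred, bounded by $1$ and independent (on and above the diagonal, if it is symmetric). Its operator norm is at most $C\sqrt m$ with probability at least $1-4e^{-m}$. By a union bound over the blocks, $K-\mathbb EK$ has norm at most $Cm^{3/2}/n$ with probability tending to one. This is at most $2$ if $c_1$ is small.
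\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:status}}]
Part (i) follows from Lemma~\ref{lem:stage} and the last sentence of Theorem~\ref{thm:main}, because $\Delta$ is strictly monotone.

\para{The distribution $G^*$.} For $\lambda\in(0,1]$, the function $\ell_c-(1-\lambda)b-\lambda a$ is strictly convex and negative at $c$. It tends to $+\infty$ at both ends of $(0,\infty)$, so it has exactly one zero on each side of $c$. Hence, moving away from $c$ in either direction, $P_c$ rises continuously and strictly from $0$ to $1$, and then stays at $1$. So $G_c$ is an atomless distribution on a compact interval. Its mean is continuous in $c$.

If $c<c'$, then $\ell_c>\ell_{c'}$ on $[c',\infty)$ and $\ell_c<\ell_{c'}$ on $(0,c]$. In both cases $G_{c'}$ therefore stochastically dominates $G_c$, and the mean is strictly increasing in $c$.

With complements, the mean is at least $c$. It tends to $0$ as $c\to0$, since $\ell_c(x)\ge b(x/2)+b'(c)x/2\to\infty$ for each $x$. With substitutes, the mean is at most $c$. It tends to $\infty$ as $c\to\infty$, since $\ell_c(x)\ge b(y)-b'(c)(y-x)$ for every $y$, while $b'(c)\to0$ and $b$ is unbounded. Thus exactly one $G_c$ has mean $c_0$. Let $\ell^*$ be its tangent.

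\para{Part (ii).} Put
\[
u^\circ(x,y)\coloneqq\tfrac12\bigl(a(x)+b(x)\bigr)+\tfrac12\Delta(x)\sgn\bigl(\Delta(x)-\Delta(y)\bigr),
\]
and write $U^\circ(G,G')\coloneqq\iint u^\circ\,dG\,dG'$. By construction, $\int u^\circ(x,y)\,dG^*(y)\le\ell^*(x)$ for all $x$, with equality on the support of $G^*$. Hence $U^\circ(G',G^*)\le U^\circ(G^*,G^*)=U(\theta^*,\theta^*)$ for every feasible $G'$.

Take any mutant $\theta'$. Let $p$ be the probability that it departs from $\phi^*$ when it meets a resident. On a compact interval containing both supports, let $k_1\coloneqq\min(b-z)>0$ and $k_2\coloneqq\max(a-z)$. As $G^*$ is atomless,
\[
U(\theta',\theta^*)\le U^\circ(G',G^*)-k_1p,\qquad U(\theta^*,\theta')\ge U^\circ(G^*,G')-k_2p .
\]
The sum $u^\circ(x,y)+u^\circ(y,x)$ is the largest total payoff that $x$ and $y$ can obtain. So $U(\theta',\theta')\le U^\circ(G',G')$.

For $\xi\coloneqq G'-G^*$, we have\footnote{Identities of this kind underlie the stability analysis of the war of attrition in \citet{bishop}.}
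\[
U^\circ(\xi,\xi)=\tfrac14\iint|\Delta(x)-\Delta(y)|\,d\xi\,d\xi=-\tfrac12\int\xi\{\Delta\le t\}^2\,dt .
\]
At mutant share $\epsilon$, the resident's advantage is therefore at least
\[
\bigl[U^\circ(G^*,G^*)-U^\circ(G',G^*)\bigr]+\frac\epsilon2\int\xi\{\Delta\le t\}^2\,dt+p\bigl((1-\epsilon)k_1-\epsilon k_2\bigr).
\]
For $\epsilon<k_1/(k_1+k_2)$, this is positive unless $G'=G^*$ and $p=0$.

\para{Part (iii).} Since $G$ is atomless, the distribution functions $G_n$ converge uniformly to $G$. So $\alpha_n\to0$ and $q_n(\eta)\to q(\eta)$. Fix $r$ with $q(r)<q_0$. Theorem~\ref{thm:main} gives $\limsup\Upsilon_n\le Cq(\eta)$ for every $\eta$, and hence $\Upsilon_n\to0$.

Let $\ell_n$ be the affine function from Lemma~\ref{lem:meta}. We claim that $\ell_n\ge b$ for large $n$. Take a label $x$ that is not an atom of $G_n$. As $G_n$ is non-degenerate, there is a zero-mass measure $\xi$ with bounded $G_n$-density and first moment $c_0-x$. For small $\lambda>0$, consider the feasible lottery that puts mass $\lambda$ on $x$ and is otherwise $(1-\lambda)G_n+\lambda\xi$. Residents are decisive, so a mutant who best-responds when holding $x$ earns at least $b(x)$ there. Its advantage against residents is thus at least $\lambda(b(x)-\ell_n(x))$. Hence $\ell_n(x)\ge b(x)$, and continuity extends this to all $x$.

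By Step 0 in the proof of Theorem~\ref{thm:main}, the $\ell_n$ have bounded coefficients. A subsequence converges to an affine $\ell\ge b$. Write $P\coloneqq G$ with complements and $P\coloneqq1-G$ with substitutes. From \eqref{eq:u}, $\Upsilon_n\to0$ and $\alpha_n\to0$, we get $\int|b+\Delta P-\ell_n|\,dG_n\to0$. By weak convergence and continuity,
\[
b+\Delta P=\ell\qquad\text{on the support of }G .
\]
At one end $c$ of the support, $P(c)=0$. There $\ell$ touches $b$, so $\ell=\ell_c$ and $P=P_c$ on the support. Now $P$ takes every value in $(0,1)$ on the support, while $P_c$ takes each such value exactly once on that side of $c$. Hence $G=G_c$. As $G$ has mean $c_0$, it equals $G^*$.

The final statement of the theorem follows from (i), (ii), and (iii) applied to a constant sequence.
\end{proof}

\section{Additional Results}\label{app:add}

Rare conflict alone does not imply hierarchy. A society can avoid it by keeping consumption nearly equal.

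\begin{result}
Assume L. For every sufficiently large odd $k$, there are decisive evolutionarily stable strategies with $k$ labels, each of which leads exactly half of the others. The labels can be taken arbitrarily close to $c_0$, with shares arbitrarily close to $1/k$.
\end{result}

\begin{proof}
Fix a tournament $S$ on $\{1,\dots,k\}$ with zero row sums, and let the labels be $x_i=c+wi$ with $w>0$. Residents follow $S$, play the symmetric equilibrium at ties, and play $h$ against every unused label. Complete $\phi$ in any decisive way. Put $\ell(x)\coloneqq\ell_0+b'(c_0)(x-c_0)$. We solve
\[
\tfrac12(a+b)(x_i)+\tfrac12\Delta(x_i)\sum_jS_{ij}G_j-g(x_i)G_i=\ell(x_i),\qquad\sum_iG_i=1,\qquad\sum_iG_ix_i=c_0
\]
for $(G,c,\ell_0)$. At $w=0$, a solution is $G_i=1/k$, $c=c_0$ and $\ell_0=\frac12(a+b)(c_0)-g(c_0)/k$.

Let $(\xi,\dot c,\dot\ell_0)$ lie in the kernel of the Jacobian at this point. The last two equations give $\sum_i\xi_i=0$ and $\dot c=0$. The others then give $\frac12\Delta S\xi-g\xi=\dot\ell_0\mathbf 1$. Taking the inner product with $\xi$ yields $g\|\xi\|_2^2=0$. Since $g>0$, we get $\xi=0$ and $\dot\ell_0=0$. The implicit function theorem thus gives a nearby solution for all small $w>0$.

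If $k>2g(c_0)/\Delta(c_0)$ and $w$ is small, then $\ell_0>b(c_0)$. By concavity, $\ell>b$ everywhere. An unused label earns at most $b$, so the strategy is a best reply to itself and no best reply uses such a label. Finally, $K=O(w)$ for fixed $k$, and Lemma~\ref{lem:finite} applies once $w$ is small.
\end{proof}

\end{document}
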